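\documentclass{amsart}
\usepackage{amssymb,mathtools,mathrsfs}
\usepackage[a4paper,margin=38mm]{geometry}

\newcommand{\smashp}{\mathbin{\#}}
\newcommand\A{{\mathscr A}}
\newcommand\B{{\mathscr B}}
\newcommand\HH{{\mathscr H}}
\newcommand\K{{\mathscr K}}
\newcommand\En{{\mathcal E}}
\newcommand\Z{{\mathbb Z}}
\newcommand\F{{\mathbb F}}
\newcommand\kbar{{\overline\Bbbk}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\EL}{EL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\newcommand{\tSym}{\overline{\Sym}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{maindefn}[mainthm]{Definition}
\newtheorem*{defn*}{Definition}

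\begin{document}
\title{Recurrence and extensive amenability of modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bartholdi defined extensive amenability of a module over a cocommutative
Hopf algebra in two ways, through its symmetric algebra and through its
exterior algebra. We introduce recurrent modules, and prove that they are
extensively amenable in both senses, over every field. This covers all
modules of growth $O(n^2\log n)$, and the threshold is sharp: growth
$O(n^2(\log n)^{1+\delta})$ does not suffice, even for permutation modules.
Over connected Hopf algebras, subexponential growth is enough. In
characteristic two we reduce the comparison of the two definitions to group
algebras, and prove their equivalence when the group-like elements form an
amenable group. In every characteristic, the symmetric property for $M$ and
$\bigwedge^2M$ implies the exterior property for $M$. The general equivalence
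remains open.
\end{abstract}
\maketitle

Extensive amenability of group actions owes much of its usefulness to two
theorems. The first is a criterion that can be read off the Schreier graph:
recurrent actions are extensively amenable~\cite{JNS}. The second says that
the notion, which may be defined by amenability of a lamplighter action, does
not depend on the choice of lamps~\cite[Theorem~1.3]{JMMS}. This article is
concerned with their counterparts for modules.

Let $\A$ be a cocommutative Hopf algebra over a field $\Bbbk$. As
in~\cite{B2}, we call a vector space \emph{finite} when its dimension is, and
write $M\wr\A$ for the Hopf algebra $\Sym(M)\smashp\A$.

\begin{defn*}[Elek~\cite{Elek}, Bartholdi~\cite{B2}]
A module over an algebra is \emph{amenable} if each finite subspace $S$ of
the algebra and each $\epsilon>0$ admit a finite subspace $E$ of the module
with $\dim((E+SE)/E)<\epsilon\dim E$. An $\A$-module $M$ is
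\emph{extensively amenable} if $\Sym(M)$ is amenable over $M\wr\A$, and
\emph{$\wedge$-extensively amenable} if $\bigwedge M$ is amenable over
$\bigwedge M\smashp\A$.
\end{defn*}

Bartholdi shows that both properties are preserved and reflected by exact
sequences. He obtains three families of modules that have both: locally
finite modules, modules over amenable Hopf algebras, and permutation modules
of extensively amenable $G$-sets. He leaves open whether the two properties
are equivalent. In characteristic $2$ he proves that the symmetric one
implies the exterior one, and the converse when $\A$ is generated by
primitive elements~\cite[Proposition~5.4]{B2}.

We weaken local finiteness to a linear form of recurrence. A \emph{profile} on
$M$ is a family of subspaces $V=(V_t)_{0<t\le1}$ of the form
\[
 V_t=\langle x\in X:\varphi(x)\ge t\rangle,
\]
where $X$ is a basis of $M$, said to be \emph{adapted} to $V$, and
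$\varphi\colon X\to[0,1]$ is finitely supported. Its \emph{energy} with
respect to a finite $S\le\A$ is
\[
 \En_S(V)=\iint_{0<s<t\le1}\dim\frac{SV_t+V_s}{V_s}\,ds\,dt.
\]

\begin{maindefn}
The module $M$ is \emph{recurrent} if for all finite $S\le\A$ and $W\le M$
and all $\epsilon>0$ there is a profile $V$ with $W\le V_1$ and
$\En_S(V)<\epsilon$.
\end{maindefn}

This condition does not involve the coproduct. A locally finite module has
such profiles of energy zero. If $g$ permutes $X$, then
$\En_{\Bbbk g}(V)=\frac12\sum_x(\varphi(x)-\varphi(gx))_+^2$, so recurrent
Schreier graphs give recurrent permutation modules. Our main result therefore
extends both~\cite[Proposition~B]{B2} and the criterion of~\cite{JNS}:

\begin{mainthm}[= Theorem~\ref{thm:rec}]\label{main:rec}
Every recurrent $\A$-module is extensively amenable and
$\wedge$-extensively amenable.
\end{mainthm}

The \emph{growth functions} of $M$ are the functions $v(n)=\dim S^nW$, for
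finite $S\le\A$ containing $1$ and finite $0\ne W\le M$. Local finiteness
means that they are all bounded. A coalgebra containing $1$ is
\emph{connected} if $\Bbbk1$ is its only simple subcoalgebra; enveloping
algebras are examples.

\begin{mainthm}[= Theorem~\ref{thm:growth}]\label{main:growth}
The module $M$ is extensively amenable in both senses if
\begin{enumerate}
\item all its growth functions satisfy $\sum_n n/v(n)=\infty$; or
\item $\A$ is connected, and they all satisfy $\liminf v(n)^{1/n}=1$.
\end{enumerate}
\end{mainthm}

For instance, $\Bbbk[t_1,t_2]^d$ has both properties as a module for
$\GL_d(\Bbbk[t_1,t_2])$. Such examples go beyond amenability of affine
actions. Indeed, let $M=\F_p[t]^2$ and $G=\SL_2(\F_p[t])$. The pair
$(M\rtimes G,M)$ has relative property~(T)~\cite{Shalom}, and $\ell^2(M)$ has
no nonzero translation-invariant vector, so the action
$M\rtimes G\curvearrowright M$ is not amenable. Yet $M$ has linear growth,
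so Theorem~\ref{main:growth} applies to it.

The first condition holds for growth $O(n^2\log n)$, and is sharp:

\begin{mainthm}[see Theorem~\ref{thm:sharp}]\label{main:sharp}
For every $\delta>0$ there are a finitely generated group $G$ and a
transitive $G$-set $X$ such that, over every field, $\Bbbk[X]$ has growth
$O(n^2(\log n)^{1+\delta})$ and is extensively amenable in neither sense.
\end{mainthm}

Juschenko, Matte Bon, Monod and de la Salle ask whether polynomial growth of
a Schreier graph implies extensive amenability~\cite[Question~1.11]{JMMS}. The
answer is thus negative if growth is measured from a base point. Our graphs
contain large expanders, so they say nothing about uniform polynomial
growth, which is the case relevant to interval exchanges.

We then compare the two definitions for modules of arbitrary growth.

\begin{mainthm}[= Corollary~\ref{cor:two}]
Let $\Bbbk$ have characteristic $2$, and let $G$ be the group of group-like
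elements of $\kbar\otimes\A$. Then $M$ is extensively amenable if and only if
it is $\wedge$-extensively amenable and $\kbar\otimes M$ is extensively
amenable over $\kbar[G]$. In particular, the two definitions agree if $G$ is
amenable, for example if $\A$ is connected.
\end{mainthm}

\begin{mainthm}[= Theorem~\ref{thm:square}]
Over every field, if $M$ and $\bigwedge^2M$ are extensively amenable, then
$M$ is $\wedge$-extensively amenable.
\end{mainthm}

These results fall short of the statement one would most like to have, that
the two definitions always agree. We have neither proved nor disproved it.

\subsection*{Sources of the arguments}
The product weights on monomials used for Theorem~\ref{main:rec} come from
Ozawa's proof of the criterion of~\cite{JNS}, recorded
in~\cite[Remark~2.4]{JS}. What we add is the treatment of operators that
permute no basis, and of elements that are not group-like.
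Theorem~\ref{main:growth}(1) rests on Nash-Williams' classical test function.
The proof of Theorem~\ref{thm:trunc} iterates that
of~\cite[Proposition~5.4]{B2}, with the Verschiebung as the new ingredient.

\section{Transfer lemmas}
For a finite subspace $E$ of a module and an operator $a$, put
$b_E(a)=\dim((E+aE)/E)$. Both $b_E(a+a')$ and $b_E(aa')$ are at most
$b_E(a)+b_E(a')$. Consequently, amenability may be tested on finite subsets
of any generating set of the algebra.

We use the following results of Bartholdi.

\begin{lem}\label{lem:cited}
Let $\HH$ be a cocommutative Hopf algebra.
\begin{enumerate}
\item \textup{(Rounding, \cite[Theorem~1.1]{B1})} In an amenable
$\HH$-module coalgebra, the F\o lner spaces may be chosen to be subcoalgebras.
\item \textup{(Extraction, \cite[Lemma~1.1]{B2})} If $U,U'$ are $\HH$-modules
and the diagonal module $U\otimes U'$ contains an amenable submodule, then $U'$
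is amenable.
\item \textup{(Induction, \cite[Lemma~1.3]{B2})} Let $\K\le\HH$ be a Hopf
subalgebra and $Q=\HH\otimes_\K\Bbbk$. Suppose that the quotient map
$\HH\to Q$ has a linear section $\sigma$ for which
$c\otimes k\mapsto\sigma(c)k$ is an isomorphism $Q\otimes\K\to\HH$ of right
$\K$-modules and left $Q$-comodules. If $Q$ is amenable over $\HH$ and $U$
is amenable over $\K$, then $\HH\otimes_\K U$ is amenable over $\HH$.
\item \textup{(Descent, \cite[Lemma~1.7]{B1})} A module $U$ over any
$\Bbbk$-algebra $\B$ is amenable if and only if $\kbar\otimes U$ is amenable
over $\kbar\otimes\B$.
\end{enumerate}
\end{lem}

In (4), the direct implication is immediate. The cited lemma gives the
converse for finite field extensions, and every F\o lner space is defined
over one of these.

\begin{lem}[Images]\label{lem:image}
Let $N$ be extensively amenable, and let $\pi\colon\Sym(N)\to U$ be a map of
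$N\wr\A$-modules with $\pi(1)\ne0$. Then $U$ is amenable.
\end{lem}
\begin{proof}
The map $(\id\otimes\pi)\Delta\colon\Sym(N)\to\Sym(N)\otimes U$ is linear for
the diagonal action. It is injective: if $f$ has top component $f_n$, the
component of its image in $\Sym^n(N)\otimes U$ is $f_n\otimes\pi(1)$. Apply
Lemma~\ref{lem:cited}(2).
\end{proof}

\section{Recurrent modules}
In this section $R$ denotes either $\Sym(M)$ or $\bigwedge M$. We repeatedly
use that two flags in a finite vector space have a common adapted basis. In
particular, so do any two profiles.

\subsection{Weighted monomials}
Fix $0<\eta\le\frac12$ and a profile $V$, with adapted basis $X$ and function
$\varphi$. Give $x\in X$ the weight $q(x)=(1-\eta)\varphi(x)^2$, and extend
$q$ multiplicatively to the monomial basis of $R$. For $0<\lambda\le1$, let
$E_\lambda\le R$ be spanned by the monomials $u$ with $q(u)\ge\lambda$. This
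space is finite. It does not depend on $X$, since
\begin{equation}\label{eq:E}
 E_\lambda=\sum V_{t_1}\cdots V_{t_n},\qquad
 \text{the sum being over $n\ge0$ and }\prod_{i=1}^n(1-\eta)t_i^2\ge\lambda.
\end{equation}
Put
\[
 Z=\int_0^1\dim E_\lambda\,d\lambda=\sum_uq(u),\qquad
 \bar b(a)=\frac1Z\int_0^1b_{E_\lambda}(a)\,d\lambda.
\]
Thus $Z$ equals $\prod_x(1-q(x))^{-1}$ in the symmetric case and
$\prod_x(1+q(x))$ in the exterior case. If
$\bar b(a_1)+\dots+\bar b(a_r)<\epsilon$, then some $\lambda$ satisfies
$\sum_ib_{E_\lambda}(a_i)<\epsilon\dim E_\lambda$. It therefore suffices to
make $\bar b$ small on generators. A change of variables gives, for $0<c\le1$,
\begin{equation}\label{eq:scale}
 \frac1Z\int_0^1(\dim E_{c\lambda}-\dim E_\lambda)\,d\lambda\le c^{-1}-1.
\end{equation}

Let $D\le\A$ be a finite subspace. We call $x\in X$ \emph{$D$-exceptional} if
$\varphi(x)>0$ and $Dx\not\le V_{(1-\eta)^3\varphi(x)}$.

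\begin{prop}\label{prop:est}
With this notation:
\begin{enumerate}
\item Multiplication by $m\in V_1$ satisfies $\bar b(m)\le2\eta$.
\item If $g\in\A$ is group-like, then
$\bar b(g)^2\le2\eta^{-2}\bigl(\En_{\Bbbk g}(V)+\En_{\Bbbk g^{-1}}(V)\bigr)$.
\item If $D\ni1$ is a connected subcoalgebra of dimension $h$ and $a\in D$,
then, for every adapted basis,
\[
 \bar b(a)\le(1-\eta)^{-6h}-1+\sum_{x\ D\text{-exceptional}}\varphi(x)^2.
\]
\end{enumerate}
\end{prop}
\begin{proof}
(1) By~\eqref{eq:E} we have $mE_\lambda\le E_{(1-\eta)\lambda}$.
Apply~\eqref{eq:scale}.

(2) Since $g$ is an automorphism of $R$, the spaces attached
by~\eqref{eq:E} to the profile $gV$ are the $gE_\lambda$. Choose $X$ adapted to
both $V$ and $gV$, and let $\varphi',q'$ be the functions belonging to $gV$.
Then $\sum_uq'(u)=Z$, because $\dim gE_\lambda=\dim E_\lambda$. Moreover,
$b_{E_\lambda}(g)$ counts the monomials with $q(u)<\lambda\le q'(u)$. Hence
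\[
 \bar b(g)=\frac1Z\sum_u(q'(u)-q(u))_+=\frac1{2Z}\sum_u|q'(u)-q(u)|.
\]
Factor $q'-q=(\sqrt{q'}-\sqrt q)(\sqrt{q'}+\sqrt q)$. The Cauchy--Schwarz
inequality gives
\[
 \bar b(g)^2\le1-\rho^2,\qquad\text{where}\quad
 \rho=\frac1Z\sum_u\sqrt{q(u)q'(u)}.
\]
Write $\theta=\sqrt{q(x)}$ and $\theta'=\sqrt{q'(x)}$. Using both product
expressions for $Z$, we find $\rho=\prod_x\rho_x$, where $\rho_x$ is
\[
 \frac{\sqrt{(1-\theta^2)(1-\theta'^2)}}{1-\theta\theta'}
 \qquad\text{or}\qquad
 \frac{1+\theta\theta'}{\sqrt{(1+\theta^2)(1+\theta'^2)}}
\]
in the symmetric and the exterior case respectively. Accordingly,
$1-\rho_x^2$ is
\[
 \frac{(\theta-\theta')^2}{(1-\theta\theta')^2}
 \qquad\text{or}\qquad
 \frac{(\theta-\theta')^2}{(1+\theta^2)(1+\theta'^2)}.
\]
Since $\theta\theta'\le1-\eta$, we obtain in both cases
\[
 \bar b(g)^2\le\sum_x(1-\rho_x^2)
 \le\eta^{-2}\sum_x(\varphi(x)-\varphi'(x))^2.
\]
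Finally, $\dim((gV_t+V_s)/V_s)$ counts the $x$ with $\varphi(x)<s$ and
$t\le\varphi'(x)$, so that
$2\En_{\Bbbk g}(V)=\sum_x(\varphi'(x)-\varphi(x))_+^2$. The identity
\[
 \dim\frac{g^{-1}V_t+V_s}{V_s}=\dim\frac{V_t+gV_s}{gV_s}
\]
gives in the same way
$2\En_{\Bbbk g^{-1}}(V)=\sum_x(\varphi(x)-\varphi'(x))_+^2$.

(3) The algebra $D^*$ is local, and its maximal ideal $I=\{f:f(1)=0\}$
satisfies $I^h=0$. Expand an iterated coproduct of $a$ according to
$D=\Bbbk1\oplus\ker\varepsilon$. A component having $\ker\varepsilon$ in $j$
positions is detected by evaluating products of $j$ elements of $I$ at $a$, so
it vanishes if $j\ge h$. Therefore $a\cdot(x_1\cdots x_n)$ is a linear
combination of products in which at most $h$ factors $x_i$ have been replaced
by elements of $Dx_i$.

Put $c=(1-\eta)^{6h}$. If $u$ is a monomial in $E_\lambda$ with no exceptional
factor, then $au\in E_{c\lambda}$ by~\eqref{eq:E}. So $b_{E_\lambda}(a)$ is at
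most $\dim E_{c\lambda}-\dim E_\lambda$ plus the number of monomials in
$E_\lambda$ that have an exceptional factor. The monomials divisible by $x$
have total weight at most $q(x)Z\le\varphi(x)^2Z$. Integrate, and
use~\eqref{eq:scale}.
\end{proof}

\subsection{Exceptional vectors and the criterion}

\begin{lem}\label{lem:exc}
If $\dim D=h$, then $V$ has an adapted basis with
\[
 \sum_{x\ D\text{-exceptional}}\varphi(x)^2\le8h\eta^{-2}\En_D(V).
\]
\end{lem}
\begin{proof}
Put $t_i=(1-\eta)^i$ and, for $i\ge0$,
\[
 \beta_i=\dim\frac{DV_{t_i}+V_{t_{i+2}}}{V_{t_{i+2}}},\qquad
 K_i=\{v\in V_{t_i}:Dv\le V_{t_{i+2}}\}.
\]
Then $K_i$ has codimension at most $h\beta_i$ in $V_{t_i}$. Choose a basis of
$V_{t_i}$ adapted both to $K_i$ and to the flag $(V_t)_{t\ge t_i}$, and let
$X_i$ consist of its elements with $t_i\le\varphi(x)<t_{i-1}$. The sets $X_i$,
together with a basis of a complement of $\bigcup_tV_t$, form a basis adapted
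to $V$.

An element $x\in X_i\cap K_i$ is not exceptional, since
$(1-\eta)^3\varphi(x)<t_{i+2}$. At most $h\beta_i$ elements of $X_i$ lie
outside $K_i$, so the sum to be estimated is at most
$h\sum_i\beta_it_{i-1}^2$.

On the rectangle $t_{i+2}<s<t_{i+1}<t<t_i$ we have $V_t\ge V_{t_i}$ and
$V_s\le V_{t_{i+2}}$, so the integrand of $\En_D(V)$ is at least $\beta_i$
there. These rectangles are disjoint, and the $i$th has area
$\eta^2(1-\eta)^3t_{i-1}^2\ge\eta^2t_{i-1}^2/8$.
\end{proof}

\begin{thm}\label{thm:rec}
Every recurrent $\A$-module is extensively amenable and
$\wedge$-extensively amenable.
\end{thm}
\begin{proof}
Recurrence is preserved by extension of scalars, so by
Lemma~\ref{lem:cited}(4) we may assume $\Bbbk=\kbar$. Then $\A$ is pointed, and
is generated as an algebra by its group-like elements and its largest
connected subcoalgebra containing $1$; see~\cite[\S5.6]{Mont}. It is therefore
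enough to treat a finite list of operators, made of elements $m_i\in M$,
group-like elements $g_j$, and elements of one finite connected subcoalgebra
$D\ni1$.

Given $\epsilon>0$, first choose $\eta$ so that $2\eta<\epsilon$ and
$(1-\eta)^{-6\dim D}-1<\epsilon/2$. Put $S=D+\sum_j\langle g_j,g_j^{-1}\rangle$.
Recurrence provides profiles with all $m_i\in V_1$ and with $\En_S(V)$ as small
as we like. When this energy is small enough, Proposition~\ref{prop:est} and
Lemma~\ref{lem:exc} give $\bar b(a)<\epsilon$ for every operator $a$ on the
list. Different adapted bases may be used for different operators, because
the spaces $E_\lambda$ do not depend on them.
\end{proof}

\section{Growth}
\subsection{Sufficient conditions}

\begin{thm}\label{thm:growth}
If all growth functions of $M$ satisfy $\sum_nn/v(n)=\infty$, then $M$ is
recurrent. If $\A$ is connected and they all satisfy
$\liminf v(n)^{1/n}=1$, then $M$ is extensively amenable in both senses.
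\end{thm}
\begin{proof}
For the first assertion, fix $S\ni1$ and $W\ne0$, and put $d_n=v(n+1)-v(n)$.
If some $d_n$ vanishes, the constant profile $S^nW$ has energy zero.
Otherwise the Cauchy--Schwarz inequality gives
\[
 \sum_{n=N}^{2N-1}\frac1{d_n}\ge\frac{N^2}{v(2N)}
 \ge\frac18\sum_{n=2N}^{4N-1}\frac n{v(n)}.
\]
Summing over the powers $N$ of $2$, we get $\sum_n1/d_n=\infty$.

Fix $r$, and put $\Sigma=\sum_{n=0}^r1/d_n$. Divide $(0,1]$, from right to
left, into half-open intervals $I_0,\dots,I_r$ of lengths $1/(d_n\Sigma)$, and
set $V_t=S^nW$ for $t\in I_n$. The integrand of the energy is $d_n$ when $s$
and $t$ both lie in $I_n$, and is zero when they lie in different intervals.
Thus $V_1=W$ and
\[
 \En_S(V)=\sum_{n=0}^r\frac{d_n}{2(d_n\Sigma)^2}=\frac1{2\Sigma},
\]
which tends to zero as $r\to\infty$.

For the second assertion, it is enough to treat a finite $W\le M$ and a
finite subcoalgebra $D\ni1$, which is connected. Put $v(n)=\dim D^nW$. Choose a
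basis of $M$ adapted to $W\le DW\le\dots\le D^rW$. Set $\varphi(x)=(1-\eta)^n$
if $x$ first appears in $D^nW$ with $n\le r$, and $\varphi(x)=0$ otherwise.
Only vectors with $n=r$ can be exceptional, so the sum in
Proposition~\ref{prop:est}(3) is at most $v(r)(1-\eta)^{2r}$. For each $\eta$,
this is arbitrarily small for suitable $r$. Conclude by
Proposition~\ref{prop:est}(1) and~(3), choosing first $\eta$ and then $r$.
\end{proof}

\subsection{Sharpness}
Recall that a $G$-set $X$ is extensively amenable if its finite subsets carry
a $G$-invariant mean which, for each finite $T\subseteq X$, is concentrated on
the sets containing $T$. By~\cite[Theorems~4.1 and~5.3]{B2}, this is equivalent
to each of the two properties for $\Bbbk[X]$. Theorem~\ref{main:sharp} thus
follows from the next result, with
$d_n=\lceil(n+2)\log^{1+\delta}(n+2)\rceil$.

\begin{thm}\label{thm:sharp}
Let $(d_n)_{n\ge0}$ be a nondecreasing sequence of positive integers such that
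$d_{n+1}/d_n$ is bounded and $\sum_n1/d_n<\infty$. There are a finitely
generated group $G$ and a transitive $G$-set $X$ which is not extensively
amenable, and in whose Schreier graph the ball of radius $n$ about a base
point has $O(nd_n)$ vertices.
\end{thm}
\begin{proof}
The group $\Gamma=\EL_3(\Z[t_1,t_2])$ generated by elementary matrices has
property~(T)~\cite[Theorem~1.1]{EJ}; in particular it is finitely generated.
The hypotheses imply $n/d_n\to0$, so there is $K$ with $Kd_n>n$ and
$Kd_n\ge d_n+d_{n+1}$ for all $n$. By Bertrand's postulate there are primes
$p_n$ with $Kd_n\le p_n^2\le4Kd_n$. The ring $\Z[t_1,t_2]$ has $p_n^2>n$ maximal
ideals with residue field $\F_{p_n}$. We may therefore choose one for each $n$,
all of them distinct.

Reducing modulo the $n$th ideal, we obtain a $2$-transitive action of $\Gamma$
on the projective plane $Y_n$ over $\F_{p_n}$. For $n\ne n'$, the Chinese
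remainder theorem shows that $\Gamma$ maps onto
$\SL_3(\F_{p_n})\times\SL_3(\F_{p_{n'}})$, so it is transitive on
$Y_n\times Y_{n'}$.

Choose in each $Y_n$ two disjoint subsets, of sizes $d_n$ and $d_{n+1}$. Glue
the second subset of $Y_n$ to the first subset of $Y_{n+1}$. We obtain a set
$X=\bigcup_nY_n$, with disjoint subsets $L_n$ of size $d_n$ such that
\[
 L_n\cup L_{n+1}\subseteq Y_n,\qquad Y_n\cap Y_{n+1}=L_{n+1},\qquad
 Y_n\cap Y_{n'}=\varnothing\text{ if }|n-n'|\ge2.
\]
Let $G=\Gamma_0*\Gamma_1$ be the free product of two copies of $\Gamma$. The
factor $\Gamma_i$ acts as above on each $Y_n$ with $n\equiv i\pmod2$, and fixes
all other points. This action is transitive. With generators taken from the
two factors, the ball of radius $n$ about a point of $Y_0$ lies in
$Y_0\cup\dots\cup Y_n$, which has $O(nd_n)$ elements.

Suppose that $X$ is extensively amenable. Choose $J$ with
$\sum_{n\ge J}2/d_n<1/40$. Day's convexity argument gives probability
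measures $\mu$ on the finite subsets of $X$ that are arbitrarily close to
invariant under the generators, and satisfy $\mu\{B:B\supseteq L_J\}\ge9/10$.
By property~(T), if $\mu$ is sufficiently invariant then $\sqrt\mu$ is close in
$\ell^2$ to a $\Gamma_i$-invariant unit vector, for each $i$. Hence we may assume
that there are $\Gamma_i$-invariant probability measures $\mu_i$ with
$\|\mu-\mu_i\|_1\le1/10$, for $i=0,1$.

For a finite $B\subseteq X$, put
\[
 c_n=\frac{\mathbf1_{L_n}}{d_n}-\frac{\mathbf1_{L_{n+1}}}{d_{n+1}},\qquad
 f_n(B)=\sum_{y\in B}c_n(y),\qquad
 s_i(B)=\sum_{\substack{n\ge J\\n\equiv i\ (2)}}f_n(B).
\]
The function $c_n$ is supported in $Y_n$ and has sum zero. The sums
telescope:
\begin{equation}\label{eq:tele}
 s_0(B)+s_1(B)=|B\cap L_J|/d_J.
\end{equation}

Let $B$ be random with law $\mu_i$, and let $n\ne n'$ be congruent to $i$.
By transitivity, the probability that $B$ contains $y\in Y_n$ and
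$y'\in Y_{n'}$ does not depend on $(y,y')$. Hence $\mathbb E[f_nf_{n'}]=0$.
Similarly, for distinct $y,y'\in Y_n$, the probabilities
$\alpha=\mathbb P(y\in B)$ and $\beta=\mathbb P(y,y'\in B)$ do not depend on
the points, so
\[
 \mathbb E[f_n^2]=\alpha\sum_yc_n(y)^2+\beta\sum_{y\ne y'}c_n(y)c_n(y')
 =(\alpha-\beta)\sum_yc_n(y)^2\le\frac2{d_n}.
\]
By Fatou's lemma, $\mathbb E[s_i^2]<1/40$. Therefore
$\mu_i\{|s_i|\ge\frac12\}<1/10$, and $\mu\{|s_i|\ge\frac12\}<2/10$. Some $B$
thus contains $L_J$ and satisfies $|s_0(B)|,|s_1(B)|<\frac12$,
contradicting~\eqref{eq:tele}.
\end{proof}

\section{Comparison of the two definitions}
\subsection{Positive characteristic}
Let $\Bbbk$ have characteristic $p>0$, and let
$\tSym(M)=\Sym(M)/(m^p:m\in M)$ be the truncated symmetric algebra. For $p=2$
it is $\bigwedge M$.

When $\Bbbk=\kbar$, the \emph{Verschiebung} $\mathsf V\colon\A\to\A$ is the
semilinear map defined by $f(\mathsf Va)^p=f^p(a)$ for $f\in\A^*$, the power
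$f^p$ being taken under convolution. It preserves every subcoalgebra. We
claim that
\begin{equation}\label{eq:V}
 a\cdot r^p=(\mathsf V(a)\cdot r)^p\qquad(a\in\A,\ r\in\Sym(M)).
\end{equation}
Indeed, expand the iterated coproduct of $a$ in $\A^{\otimes p}$ using a basis
$(e_i)$ of $\A$. By cocommutativity it is $\sum_i\lambda_ie_i^{\otimes p}$ plus
sums over free orbits of the cyclic group of order $p$, and
$\mathsf V(a)=\sum_i\lambda_i^{1/p}e_i$. Each free orbit contributes $p$ equal
terms to $a\cdot r^p$, which proves~\eqref{eq:V}. In particular, over any
field of characteristic $p$, the ideal defining $\tSym(M)$ is $\A$-stable.

\begin{thm}\label{thm:trunc}
Let $G$ be the group of group-like elements of $\kbar\otimes\A$. Then $M$ is
extensively amenable if and only if $\tSym(M)$ is amenable over $M\wr\A$ and
$\kbar\otimes M$ is extensively amenable over $\kbar[G]$.
\end{thm}
\begin{proof}
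We may assume $\Bbbk=\kbar$. The two conditions are necessary, by
Lemma~\ref{lem:image} and by restriction to $\Bbbk[G]$. Assume that they hold.

Let $R_j=\{r^{p^j}:r\in\Sym(M)\}$. This is a Hopf subalgebra of $\Sym(M)$,
generated by the primitive elements $m^{p^j}$, and it is $\A$-stable
by~\eqref{eq:V}. Let $Q_j$ be its quotient by the ideal generated by the
$m^{p^{j+1}}$. The map $r\mapsto r^{p^j}$ gives semilinear ring isomorphisms
\[
 \Sym(M)\to R_j,\qquad\tSym(M)\to Q_j.
\]
They preserve dimensions of subspaces. They carry multiplication by $m$ to
multiplication by $m^{p^j}$, and the action of $\mathsf V^j(a)$ to that of $a$.
The first condition therefore makes every $Q_j$ amenable over $R_j\smashp\A$.

Let $F\le\A$ be a finite subcoalgebra, containing $1$ and stable under the
antipode, and let $\A'$ be the Hopf subalgebra that it generates. Every finite
subspace of $\A$ lies in such an $F$, so it suffices to prove that $R_0$ is
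amenable over $R_0\smashp\A'$.

Choose $\ell$ such that $f^{p^\ell}=0$ for all $f$ in the radical of $F^*$.
Then $\mathsf V^\ell(F)$ is annihilated by this radical, so it lies in the
coradical of $F$, and hence in $\Bbbk[G]$. The second condition, transported by
$r\mapsto r^{p^\ell}$, gives F\o lner spaces in $R_\ell$ for $F$ and for any
finite set of elements $m^{p^\ell}$. Thus $R_\ell$ is amenable over
$R_\ell\smashp\A'$.

Suppose now that $R_{j+1}$ is amenable over $\K=R_{j+1}\smashp\A'$, and put
$\HH=R_j\smashp\A'$. Then $\HH\otimes_\K\Bbbk=Q_j$ and
$\HH\otimes_\K R_{j+1}=R_j$. Choose a basis $X$ of $M$. The monomials in the
elements $x^{p^j}$, $x\in X$, with all exponents less than $p$ span a subcoalgebra
of $R_j$ that maps isomorphically onto $Q_j$. This defines a coalgebra section
$\sigma\colon Q_j\to\HH$. These monomials form a basis of $\HH$ as a right
$\K$-module, so $c\otimes k\mapsto\sigma(c)k$ is an isomorphism of right
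$\K$-modules. It is colinear, because the coaction sends $\sigma(c)k$ to
$\sum c_{(1)}\otimes\sigma(c_{(2)})k$. By Lemma~\ref{lem:cited}(3), $R_j$ is
amenable over $\HH$. Descending induction from $j=\ell-1$ to $j=0$ finishes the
proof.
\end{proof}

\begin{cor}\label{cor:two}
In characteristic $2$, the module $M$ is extensively amenable if and only if it
is $\wedge$-extensively amenable and $\kbar\otimes M$ is extensively amenable
over $\kbar[G]$. The two definitions agree for $M$ if they agree for the
$\kbar[G]$-module $\kbar\otimes M$. They agree for all $\A$-modules if $G$ is
amenable.
\end{cor}
\begin{proof}
The first assertion is Theorem~\ref{thm:trunc} for $p=2$. The second follows,
since $\wedge$-extensive amenability passes to $\kbar\otimes M$ and to the
subalgebra $\kbar[G]$. If $G$ is amenable, then all $\kbar[G]$-modules are
extensively amenable by~\cite[Theorem~2.2]{B2}.
\end{proof}

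\subsection{Exterior squares}
The field is again arbitrary. We use the de Rham differential to pass from
multiplication by even elements of $\bigwedge M$ to multiplication by $M$.

\begin{thm}\label{thm:square}
If $M$ and $\bigwedge^2M$ are extensively amenable, then $M$ is
$\wedge$-extensively amenable.
\end{thm}
\begin{proof}
The even part $\bigwedge^{\mathrm{ev}}M$ is commutative, so there is an
$\A$-linear algebra map $\Sym(\bigwedge^2M)\to\bigwedge^{\mathrm{ev}}M$. By
Lemma~\ref{lem:image}, $\bigwedge^{\mathrm{ev}}M$ is amenable under $\A$ and
multiplication by $\bigwedge^2M$.

Let $\Omega=\Sym(M)\otimes\bigwedge M$, with the diagonal action of $\A$. For
$m\in M$, denote by $\mu_m$ and $\psi_m$ left multiplication by $m$ on the
first and the second factor respectively. Given a basis $X$ of $M$, put
\[
 d(c\otimes e)=\sum_{x\in X}\frac{\partial c}{\partial x}\otimes(x\wedge e).
\]
This map is independent of $X$ and is $\A$-linear, being composed of the
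universal derivation and exterior multiplication. It satisfies
\begin{equation}\label{eq:d}
 d^2=0,\qquad d\mu_m-\mu_md=\psi_m,\qquad d\psi_m=-\psi_md.
\end{equation}
For a finite $P\le\Sym(M)\otimes\bigwedge^{\mathrm{ev}}M$, set
\[
 Y(P)=(P\cap\ker d)\oplus dP.
\]
The two summands have opposite parities in the second factor, so the sum is
direct and $\dim Y(P)=\dim P$.

Fix a finite subcoalgebra $F\le\A$ containing $1$, a finite $W\le M$, and
$\epsilon>0$. By Lemma~\ref{lem:cited}(1), there is a finite subcoalgebra
$C\le\Sym(M)$ such that $C^+=FC+WC$ has dimension less than
$(1+\epsilon)\dim C$. Being a subcoalgebra, $C$ is closed under partial
derivatives. Choose a finite $U$ with $W\le U\le M$ and $C\le\Sym(U)$. Only
then, choose a finite $E\le\bigwedge^{\mathrm{ev}}M$ such that
$E^+=FE+(\bigwedge^2U)\wedge E$ has dimension less than $(1+\epsilon)\dim E$.
Put $P=C\otimes E$ and $P^+=C^+\otimes E^+$.

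Since $FP\le P^+$ and $d$ is $\A$-linear, we have $FY(P)\le Y(P^+)$. Let
$m\in W$. If $z\in P\cap\ker d$, then~\eqref{eq:d} gives
$\psi_mz=d(\mu_mz)\in dP^+$. Next, $dP\le C\otimes(U\wedge E)$, so
$\psi_mdP\le P^+$; and $d\psi_md=0$ by~\eqref{eq:d}. Thus
$\psi_mY(P)\le Y(P^+)$ as well, while
\[
 \dim Y(P^+)<(1+\epsilon)^2\dim Y(P).
\]
This shows that $\Omega$ is amenable under $\A$ and the operators $\psi_m$.

Finally, let $\HH=\Bbbk\langle M\rangle\smashp\A$, where
$\Bbbk\langle M\rangle$ is the tensor algebra with $M$ primitive. This is an
ordinary cocommutative Hopf algebra. Let it act on $\bigwedge M$ with $M$
acting by multiplication, and on $\Sym(M)$ with $M$ acting by zero. The
diagonal action of $m$ on $\Omega$ is then $\psi_m$. By
Lemma~\ref{lem:cited}(2), $\bigwedge M$ is amenable over $\HH$, hence over
its quotient algebra $\bigwedge M\smashp\A$.
\end{proof}

Since $\bigwedge^2M$ is a quotient of $M\otimes M$, and extensive amenability
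passes to quotients~\cite[Theorem~3.1]{B2}, the symmetric property implies the
exterior one in every class of extensively amenable modules that is closed
under tensor products.

Two implications remain open. Outside characteristic $2$, we cannot remove the
hypothesis on $\bigwedge^2M$ from Theorem~\ref{thm:square}. Nor do we know
whether the exterior property always implies the symmetric one; in
characteristic $2$, Corollary~\ref{cor:two} reduces this question to group
algebras.

\end{document}
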